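\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\on}[1]{\operatorname{#1}}
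\newcommand{\Spec}{\on{Spec}}
\newcommand{\Gal}{\on{Gal}}
\newcommand{\PSL}{\on{PSL}}
\newcommand{\Var}{\on{Var}}

\title[Residual gerbes and quotient singularities]{Residual gerbes and the Larsen--Lunts question on quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larsen and Lunts asked whether the quotient $X/G$ of a smooth projective variety by a finite group has the same class as its resolution $Y$ in the Grothendieck ring modulo $[\A^1]$. We prove that, modulo $[\A^1]$, the class of each fiber of $Y\to X/G$ is the stable birational class of the corresponding residual gerbe. We then characterize, over any field of characteristic zero, the groups $G$ for which the answer is affirmative for all $X$. The conditions are purely algebraic, apart from the stable Noether problem for eighteen explicit simple groups. Over $\C$, the answer is affirmative in dimension at most $3$, and negative in dimension $4$ for the dihedral group of order $8$.
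\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, let $K_0(\Var_k)$ be the Grothendieck ring of $k$-varieties, and set $\LL=[\A^1_k]$. For a variety $M$, write $\{M\}$ for the class in $K_0(\Var_k)/(\LL)$ of a smooth projective variety birational to $M$. The theorem of Larsen and Lunts \cite{LLsr} says that $M\mapsto\{M\}$ identifies the set of stable birational classes of $k$-varieties with a $\Z$-basis of $K_0(\Var_k)/(\LL)$. If $M$ is projective but singular, its own class $[M]$ may differ from $\{M\}$. Their work on motivic zeta functions led Larsen and Lunts to ask whether this can happen for finite quotients.

\begin{question}[{\cite[Question 6.7]{LL}}]\label{mainq}
Suppose that a finite group $G$ acts on a smooth projective variety $X$, and let $Y\to X/G$ be a resolution. Is $[Y]-[X/G]$ divisible by $\LL$?
\end{question}

Esser and Scavia \cite[Theorems 1.2 and 1.3]{ES} proved that the answer is affirmative when $G$ is abelian and $k$ has enough roots of unity, and gave a counterexample whenever $BG$ is not stably rational. Shein \cite{Shein} then obtained an affirmative answer for symmetric powers. The positive results are stated in terms of $\LL$-rational singularities, a notion due to Nicaise and Shinder \cite{NS} which we recall in Definition~\ref{def-L}. These theorems leave open which singularities, and which groups, give an affirmative answer.

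Our first result computes every fiber of the resolution. For a point $x$ of the scheme $X/G$, let $T_x$ be the reduced fiber of $X\to X/G$ over $x$. The \emph{residual gerbe} $\cG_x$ is the quotient stack of $T_x$ by $G$. Its stable birational class $\{\cG_x\}$ is that of the $k(x)$-variety $(T_x\times V)/G$, for any faithful representation $V$ of $G$.

\begin{theorem}\label{thm-local}
Let $X$ be a smooth quasi-projective $k$-variety with a faithful action of a finite group $G$, and let $Y\to X/G$ be a resolution. For every point $x$ of $X/G$,
\[[Y_x]=\{\cG_x\}\qquad\text{in }K_0(\Var_{k(x)})/(\LL).\]
In particular, $X/G$ has $\LL$-rational singularities if and only if every $\cG_x$ is stably rational over $k(x)$.
\end{theorem}

This is a counterpart, for classes modulo $\LL$, of the criterion of Bresciani and Vistoli \cite{BV}, who read off from a gerbe whether a rational point of a quotient singularity lifts to a resolution.

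Our main result characterizes the groups for which Question~\ref{mainq} always has an affirmative answer. A \emph{permutation presentation} of a finite module $M$ over a finite group $\Gamma$ is an exact sequence
\[0\to P_1\to P_0\to M\to 0\]
in which $P_0$ and $P_1$ have finite $\Z$-bases permuted by $\Gamma$. A \emph{section} of $G$ is a quotient of a subgroup of $G$.

\begin{theorem}\label{thm-main}
Let $G$ be a finite group and $k$ be a field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item[(a)] For every smooth projective $k$-variety $X$ with a faithful $G$-action and every resolution $Y\to X/G$, we have $[Y]=[X/G]$ in $K_0(\Var_k)/(\LL)$.
\item[(b)] For every smooth quasi-projective $k$-variety $X$ with a faithful $G$-action, $X/G$ has $\LL$-rational singularities.
\item[(c)] The following three conditions hold, the first two for every prime $p$.
\begin{enumerate}
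\item[(G1)] The Sylow $p$-subgroups of $G$ are abelian, and if $p^a$ is their exponent, then $\zeta_{p^a}\in k(\zeta_p)$.
\item[(G2)] For every elementary abelian $p$-subgroup $A\subset G$, the character group $\widehat A=\on{Hom}(A,\overline k^\times)$ has a permutation presentation over
\[\Gamma_A\coloneqq N_G(A)/C_G(A)\times\Gal(k(\zeta_p)/k).\]
\item[(G3)] For every nonabelian simple section $S$ of $G$, $BS$ is stably rational over $k$.
\end{enumerate}
\end{enumerate}
Moreover, it suffices to test \textup{(a)} on the single variety $X=D^{|G|}$, where $D$ is any abelian surface over $k$ and $G$ permutes the factors regularly.
\end{theorem}

For solvable groups (G3) is vacuous, so the criterion is purely algebraic. In general, (G3) concerns only finitely many groups.

\begin{theorem}\label{thm-simple}
If $G$ satisfies \textup{(G1)} and \textup{(G2)}, then every nonabelian simple section of $G$ is either the Janko group $J_1$ or $\PSL_2(q)$ with
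\begin{equation}\label{list}
q\in\{5,8,11,13,16,19,27,29,37,43,53,61,67,101,109,157,181\}.
\end{equation}
Conversely, each of these eighteen groups satisfies \textup{(G1)} and \textup{(G2)} over $\C$.
\end{theorem}

For $S=\PSL_2(5)=A_5$, it is classical that $BS$ is stably rational over $\C$. We do not decide this for the other seventeen groups. Thus, over $\C$, Theorem~\ref{thm-main} falls short of a purely algebraic classification by these seventeen cases of the stable Noether problem.

In many cases (G2) is a statement about ideals of cyclotomic rings. This gives the following examples, the first of which is the sharp form of \cite[Theorem 1.3]{ES}.

\begin{corollary}\label{cor-examples}
Call $G$ \emph{good over $k$} if it satisfies the conditions of Theorem~\ref{thm-main}.
\begin{enumerate}
\item An abelian group is good over $k$ if and only if, for each prime power $p^a>1$ dividing its exponent, $\zeta_{p^a}\in k(\zeta_p)$ and the primes above $p$ in $\Z[\zeta_d]$ are principal, where $d=[k(\zeta_p):k]$. Over $\Q$, this means that the exponent is squarefree and each of its prime factors is at most $43$ or is one of $61,67,71$.
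\item Over $\C$, a nilpotent group is good if and only if it is abelian, $S_n$ is good if and only if $n\le3$, and $A_n$ is good if and only if $n\le 5$.
\item Over $\C$, a metabelian group is good if and only if its Sylow subgroups are abelian and the following holds: whenever an element normalizes an elementary abelian $p$-subgroup and induces on it an irreducible automorphism of order $d$, the primes above $p$ in $\Z[\zeta_d]$ are principal.
\end{enumerate}
\end{corollary}

For instance, the nonabelian group $\Z/47\rtimes\Z/23$ is not good over $\C$, because the primes above $47$ in $\Z[\zeta_{23}]$ are not principal \cite{Swan}. Finally, we find the smallest dimension of a complex counterexample.

\begin{theorem}\label{thm-dim}
If $X$ is a smooth quasi-projective complex variety of dimension at most $3$ with an action of a finite group $G$, then $X/G$ has $\LL$-rational singularities. In every dimension $n\geq4$, Question~\ref{mainq} has a negative answer over $\C$ for some faithful action of the dihedral group of order $8$.
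\end{theorem}

\subsection*{Notation}
Throughout, $K$ denotes a field extension of $k$, and $\zeta_n$ a primitive $n$th root of unity. Varieties are integral and resolutions are projective. Finite groups are abstract groups unless we say otherwise, and their representations are defined over $k$. A \emph{$G$-scheme} is a quasi-projective scheme over a field with an action of $G$ over that field. We write $\equiv$ for equality modulo $\LL$, and $\PP(E)$ for the bundle of lines in $E$. In characteristic zero, the formation of $Z/G$ commutes with any base change on $Z/G$; we use this without comment.

\section{Preliminaries}

\subsection{\texorpdfstring{$\LL$}{L}-rational Fibers}

We begin with the results of \cite{NS} and \cite{ES} on which we rely.

\begin{definition}[{\cite[Definition 4.2.4]{NS}}]\label{def-L}
A proper morphism $Y\to X$ of schemes of finite type over a field has \emph{$\LL$-rational fibers} if $[Y_x]\equiv1$ over the residue field of every point $x\in X$. A variety has \emph{$\LL$-rational singularities} if it has a resolution with $\LL$-rational fibers.
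\end{definition}

\begin{lemma}\label{known}
\begin{enumerate}
\item If $Y\to X$ has $\LL$-rational fibers, then $[Y]\equiv[X]$. More generally, $[Y_b]\equiv[X_b]$ for every morphism $X\to B$ and every $b\in B$.
\item If $Y$ and $Y'$ are resolutions of $X$, then $[Y_x]\equiv[Y'_x]$ for all $x\in X$.
\item A variety which Zariski-locally admits \'etale morphisms to split normal toric varieties has $\LL$-rational singularities.
\item If $L$ and $E$ are an equivariant line bundle and an equivariant vector bundle on a $G$-scheme $Z$, then $[\PP(L\oplus E)/G]\equiv[Z/G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma 4.2.5]{NS} together with \cite[Lemma 2.9]{ES}, and (3) is \cite[Example 4.2.6]{NS} together with \cite[Lemma 2.11]{ES}. By weak factorization, every resolution of a smooth variety has $\LL$-rational fibers; see the discussion after \cite[Definition 4.2.4]{NS}. Applying (1) to a resolution dominating $Y$ and $Y'$ gives (2). For (4), the complement of the section $\PP(L)\cong Z$ is an equivariant line bundle over $\PP(E)$, so its quotient has class $\LL[\PP(E)/G]$ by \cite[Remark 2.6]{ES}.
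\end{proof}

\subsection{Stable Rationality of Gerbes}

A \emph{$G$-orbit over $K$} is a finite \'etale $G$-scheme $T$ over $K$ with $T/G=\Spec K$. We denote its quotient stack by $\cG(T,G)$; it is a gerbe over $K$. An equivariant vector bundle $E$ on $T$ is \emph{faithful} if the stabilizer $G_t$ of a geometric point $t$ acts faithfully on $E_t$. The $K$-variety $E/G$ is a form of $E_t/G_t$. If $E$ and $E'$ are faithful, then by descent $(E\oplus E')/G$ is generically a vector bundle over both $E/G$ and $E'/G$. Thus
\[\{\cG(T,G)\}\coloneqq\{E/G\}\in K_0(\Var_K)/(\LL)\]
is independent of $E$. It depends only on the stack, since $E/G$ is the coarse space of a vector bundle on it. We call the gerbe \emph{stably rational} if this class is $1$. For the classifying stack of a finite $K$-group scheme this is the usual notion. A stably rational gerbe is \emph{neutral}, that is, it has a $K$-point, because the $K$-points of $E/G$ are dense and so meet the quotient of the free locus.

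If $N\to Q$ is a surjection of finite groups and $T$ is a $Q$-torsor over $K$, then $T$ is an $N$-orbit, and $\cG(T,N)$ is the gerbe of liftings of $T$ to an $N$-torsor.

\begin{definition}
The surjection $N\to Q$ is \emph{stably rational} (over $k$) if $\cG(T,N)$ is stably rational for every $K/k$ and every $Q$-torsor $T$ over $K$.
\end{definition}

\begin{remark}\label{induced}
If $N\subset G$ and $T$ is an $N$-orbit, then $\cG(G\times^NT,G)\cong\cG(T,N)$. If $T$ is a $G$-orbit with geometric stabilizer $H$, then $T^H$ is an $N_G(H)/H$-torsor and $T=G\times^{N_G(H)}T^H$. Hence the gerbes of $G$-orbits are exactly the gerbes of liftings along surjections $N\to Q$ with $N\subset G$.
\end{remark}

\begin{lemma}\label{tower}
Let $N\to N_1\to Q$ be surjections, the first of which is stably rational. Then $N\to Q$ is stably rational if and only if $N_1\to Q$ is.
\end{lemma}

\begin{proof}
Let $T$ be a $Q$-torsor and $V,V_1$ be faithful representations of $N,N_1$. The generic fiber $T_1$ of $T\times V_1\to(T\times V_1)/N_1$ is an $N_1$-torsor. The generic fiber of
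\[(T\times V_1\times V)/N\to(T\times V_1)/N_1\]
is $(T_1\times V)/N$, which is stably rational. So $\{\cG(T,N)\}=\{\cG(T,N_1)\}$.
\end{proof}

\begin{lemma}\label{wreath}
Let $Q$ act on a finite set $I$, and let $(H_i)_{i\in I}$ be a family of finite groups, constant on $Q$-orbits, with each $BH_i$ stably rational over $k$. Let $Q$ act on $\prod H_i$ by permuting the factors. Then $(\prod H_i)\rtimes Q\to Q$ is stably rational.
\end{lemma}

\begin{proof}
Choose faithful representations $V_i$ of $H_i$ and birational maps $V_i/H_i\dashrightarrow\A^{n_i}$, constant on $Q$-orbits. This is possible after adding trivial summands. The class of the gerbe of a $Q$-torsor $T$ is that of $(T\times\prod V_i/H_i)/Q$. This variety is birational to $(T\times\prod\A^{n_i})/Q$, which is an affine space by Hilbert's Theorem~90.
\end{proof}

The next two lemmas will let us pass from a single stable birational equivalence over $k$ to a statement about all torsors.

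\begin{lemma}\label{mrc}
Let $N\to Q$ be a surjection, $V$ a faithful representation of $N$, and $Z$ a geometrically integral quasi-projective $k$-variety with a faithful $Q$-action. Let $T$ be the generic fiber of $Z\to Z/Q$. Suppose that $M=(Z\times V)/N$ is stably birational to a variety $B$, and that neither $B$ nor $Z/Q$ is geometrically uniruled. Then $\cG(T,N)$ is stably rational.
\end{lemma}

\begin{proof}
There is a field $\Omega$ which is purely transcendental over both $k(M)$ and $k(B)$. Over $\overline k$, each of the subfields $k(Z/Q)$ and $k(B)$ of $\Omega$ defines a fibration with unirational general fibers and non-uniruled base. Each is therefore the maximal rationally connected fibration of a smooth projective model of $\Omega\otimes_k\overline k$, which is unique \cite[IV.5]{Kol96}. So the two subfields coincide after tensoring with $\overline k$, and hence coincide. Thus the generic fiber $(T\times V)/N$ of $M\to Z/Q$ is stably rational.
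\end{proof}

\begin{lemma}\label{specialize}
Let $N\to Q$ be a surjection, and let $Z$ be a smooth quasi-projective $k$-variety with a faithful $Q$-action and a fixed $k$-point $z$. If $\cG(T,N)$ is stably rational for the generic fiber $T$ of $Z\to Z/Q$, then $N\to Q$ is stably rational.
\end{lemma}

\begin{proof}
Let $H$ be the kernel, $V$ a faithful representation of $N$, and $M$ a $Q$-equivariant smooth projective model of $V/H$. For a $Q$-torsor $U\to B$, the twist ${}^UM=(U\times M)/Q$ is smooth and projective over $B$. When $B$ is the spectrum of a field, $\{{}^UM\}=\{\cG(U,N)\}$.

The tangent space $W$ at $z$ is a faithful representation of $Q$; let $W^\circ$ be its free locus. Let $U$ be the free locus in the blowup of $Z\times\A^1$ at $(z,0)$. The exceptional divisor $\PP(W\oplus k)$ contains $W^\circ$ as a dense open subset. The local ring of $U/Q$ at the generic point of $W^\circ/Q$ is a discrete valuation ring with fraction field $k(Z/Q)(t)$ and residue field $k(W/Q)$. It is a local ring of a smooth curve over a subfield. The generic fiber of ${}^UM$ is stably rational by assumption. In characteristic zero, stable rationality specializes in smooth projective families over a curve (\cite[Theorem 1]{KT}; see also \cite{NS}). So the generic fiber of ${}^{W^\circ}M\to W^\circ/Q$ is stably rational, and hence so are all its fibers over some dense open subset $B\subset W^\circ/Q$.

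Now let $T'$ be any $Q$-torsor over $K$. The equivariant maps $T'\to W$ are the $K$-points of the affine space $(T'\times W)/Q$, which dominates $(W/Q)_K$. Since $K$ is infinite, one of them lands over $B$. Then $T'$ is the fiber of $W^\circ$ over a $K$-point of $B$, so ${}^{T'}M$ is stably rational.
\end{proof}

\subsection{Divisorial Actions}

The following terminology is adapted from Bergh \cite{Bergh}. The condition is closely related to the standard forms of Reichstein and Youssin \cite{RY}, and plays the role of the strict toroidal actions in \cite{ES}.

\begin{definition}
A $G$-scheme $Z$ is \emph{divisorial} if there are equivariant line bundles $L_1,\dots,L_r$ on $Z$ such that the stabilizer of every geometric point acts faithfully on the fiber of $\bigoplus L_i$.
\end{definition}

Free actions are divisorial, and so is every $G$-scheme with an equivariant morphism to a divisorial one. We will use the following observation. If $E$ is an equivariant vector bundle on a $G$-orbit $T$ over $K$ with geometric point $t$, then
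\begin{equation}\label{sections}
H^0(T,E)^G\otimes_K\overline K=E_t^{G_t},
\end{equation}
and a nonzero invariant section vanishes nowhere.

\begin{lemma}\label{proj-bundle}
Let $Z$ be a divisorial $G$-scheme.
\begin{enumerate}
\item For $x\in Z/G$, every equivariant vector bundle on the orbit $T_x$ is a direct sum of restrictions of equivariant line bundles on $Z$.
\item If $E$ is an equivariant vector bundle on $Z$ of everywhere positive rank, then $\PP(E)/G\to Z/G$ has $\LL$-rational fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer $G_t$ is abelian, and the characters $(L_i)_t$ generate its character group. So if $E\ne0$ is a bundle on $T_x$, then $(E\otimes L^{-1})_t^{G_t}\neq0$ for some $L=\bigotimes L_i^{a_i}$. By \eqref{sections}, $L|_{T_x}$ embeds equivariantly in $E$. It is a direct summand by averaging, and we conclude by induction on the rank.

(2) Up to nilpotents, the fiber over $x$ is $\PP(E|_{T_x})/G$. By (1) and Lemma~\ref{known}(4), its class is $1$ modulo $\LL$.
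\end{proof}

No roots of unity are needed in the next statement.

\begin{proposition}\label{toric}
If $Z$ is a smooth divisorial $G$-scheme over $K$ and $Z/G$ is connected, then $Z/G$ has $\LL$-rational singularities.
\end{proposition}

\begin{proof}
Let $x\in Z/G$ be a closed point. By Lemma~\ref{known}(3), it suffices to find a morphism from a neighborhood of $x$ to a split toric variety which is \'etale at $x$.

Let $R$ be the semilocal ring of $Z$ along $T_x$ and $\fm$ its radical, so that $R^G=\cO_{Z/G,x}$. By Lemma~\ref{proj-bundle}(1), $\fm/\fm^2\cong\bigoplus_{j=1}^nM_j/\fm M_j$ for some equivariant invertible $R$-modules $M_j$. These modules are free, and by averaging, the maps $M_j\to\fm/\fm^2$ lift to equivariant $R$-linear maps $M_j\to\fm$. Their images are $G$-stable principal ideals $t_jR$, and $t_1,\dots,t_n$ is a regular system of parameters at every point of $T_x$.

Fix $z\in T_x(\overline K)$, with stabilizer $H$. Let $\chi_j$ be the character by which $H$ acts on the class of $t_j$ in the cotangent space at $z$. Set
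\[\Lambda=\Bigl\{a\in\Z^n:\prod\chi_j^{a_j}=1\Bigr\},\qquad\Lambda_+=\Lambda\cap\Z_{\geq0}^n.\]
For $a\in\Lambda$, \eqref{sections} and averaging show that the fractional ideal $t^aR$ has a $G$-invariant generator $f_a=u_at^a$, with $u_a\in R^\times$. Choose these for a basis of $\Lambda$ and extend multiplicatively. The $f_a$ with $a\in\Lambda_+$ lie in $R^G$ and define a morphism $\varphi$ from a neighborhood of $x$ to $\Spec K[\Lambda_+]$.

Let $\widehat R=\overline K[[t_1,\dots,t_n]]$ be the completed local ring of $Z_{\overline K}$ at $z$. The group $\widehat R^\times$ is divisible, so $a\mapsto u_a$ extends to a homomorphism $\Z^n\to\widehat R^\times$. After multiplying the $t_j$ by the corresponding units, we have parameters $s_j$ with $f_a=s^a$ for all $a\in\Lambda$. In particular $s_j^{|H|}$ is $H$-invariant, so $H$ multiplies $s_j$ by roots of unity, necessarily through $\chi_j$. Hence $\widehat R^H=\overline K[[\Lambda_+]]$. Thus $\varphi_{\overline K}$ induces an isomorphism of completed local rings, and $\varphi$ is \'etale at $x$.
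\end{proof}

\section{Fibers of a Resolution}

In this section we prove Theorems~\ref{thm-local} and~\ref{thm-dim}. Let $V$ be a faithful representation of $G$ and let $F$ be the variety of complete flags in $V$. A unipotent matrix of finite order is trivial, so the graded pieces of the tautological flag make $F$ divisorial. For a $G$-scheme $Z$ over $K$, define
\[\theta_G(Z)\coloneqq[(Z\times F)/G]\in K_0(\Var_K)/(\LL).\]
This is additive for decompositions of $Z$ into $G$-stable locally closed subsets.

\begin{proposition}\label{theta}
Let $Z$ be a $G$-scheme over $K$.
\begin{enumerate}
\item If $Z$ is divisorial, then $\theta_G(Z)\equiv[Z/G]$.
\item The class $\theta_G(Z)$ does not depend on $V$. Moreover, $\theta_G(G\times^NZ')=\theta_N(Z')$ for every subgroup $N\subset G$ and every $N$-scheme $Z'$.
\item If $E$ is an equivariant vector bundle on $Z$ of everywhere positive rank, then $\theta_G(\PP(E))=\theta_G(Z)$.
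\item If $Z$ is smooth and projective and $Z/G$ is connected, then $\theta_G(Z)=\{(Z\times V)/G\}$. In particular, $\theta_G(Z)=\{Z/G\}$ if the action is also generically free, and $\theta_G(T)=\{\cG(T,G)\}$ for every $G$-orbit $T$.
\item If $\cG_x$ is stably rational for all $x\in Z/G$, then $\theta_G(Z)\equiv[Z/G]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection $Z\times F\to Z$ is a tower of projectivizations of equivariant vector bundles, so (1) follows from Lemma~\ref{proj-bundle}(2). If $F'$ comes from a second faithful representation, then by (1) both $[(Z\times F)/G]$ and $[(Z\times F')/G]$ are congruent to $[(Z\times F\times F')/G]$. Together with the isomorphism $((G\times^NZ')\times F)/G\cong(Z'\times F)/N$, this proves (2). For (3), apply Lemma~\ref{proj-bundle}(2) to $Z\times F$.

In (4), set $Z'=Z\times\PP(V\oplus k)\times F$. By (3) and Proposition~\ref{toric}, $\theta_G(Z)\equiv[Z'/G]\equiv\{Z'/G\}$. The action on $Z\times V$ is generically free, so $Z'/G$ is birational to the flag bundle of a vector bundle on a dense open subset of $(Z\times V)/G$. This proves (4).

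By (4), the fiber of $(Z\times F)/G\to Z/G$ over $x$ has class $\{\cG_x\}$. So (5) follows from Lemma~\ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let $U\subset X$ be the free locus. Then $(U\times F)/G\to U/G$ is the flag bundle of a vector bundle, and a rational section of it gives an equivariant rational map $X\dashrightarrow F$. The base ideal of this map, for an equivariant projective embedding of $F$, is $G$-stable. Functorial principalization \cite[Theorem 3.35]{Kol07} therefore gives a sequence $X'\to X$ of blowups in smooth $G$-stable centers such that $X'\to F$ is a morphism. In particular, $X'$ is smooth and divisorial.

By Lemma~\ref{known}(2), we may assume that $Y$ is a resolution of $X'/G$. Let $X'_x$ be the fiber of $X'\to X/G$ over $x$. It is a divisorial $G$-scheme over $k(x)$. By Proposition~\ref{toric}, Lemma~\ref{known}, and Proposition~\ref{theta}(1),
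\[[Y_x]\equiv[X'_x/G]\equiv\theta_G(X'_x).\]
Each blowup in the sequence changes the fiber over $x$ by replacing its intersection with the center by the projectivization of the restricted normal bundle. By additivity and Proposition~\ref{theta}(3), this leaves $\theta_G$ unchanged. Hence $\theta_G(X'_x)=\theta_G(T_x)=\{\cG_x\}$.
\end{proof}

\begin{remark}
For $S_n$ acting on $Z^n$, consider the points of an orbit whose coordinates coincide according to a fixed partition, with $m_h$ blocks of size $h$. They form a torsor under $\prod S_{m_h}$, and the residual gerbe is its gerbe of liftings to $\prod(S_h^{m_h}\rtimes S_{m_h})$. So Theorem~\ref{thm-local} and Lemma~\ref{wreath} recover Shein's theorem \cite{Shein} for smooth geometrically integral $Z$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
Suppose that $\dim X\le3$. We may assume that the action is faithful. Let $x\in X/G$ have codimension $c$; we show that $\cG_x$ is stably rational. This is clear for $c=0$, so let $c\ge1$. Let $E$ be the rank $c$ bundle on $T_x$ dual to $\fm/\fm^2$, where $\fm$ is the radical of the semilocal ring of $X$ along $T_x$. In characteristic zero, a finite order automorphism of a noetherian local ring is trivial if it is trivial on the residue field and on the cotangent space. Hence $E$ is faithful.

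The total space $E$ is equivariantly birational to the line bundle $\cO(-1)$ over $\PP(E)$. If $L$ is an equivariant line bundle on an orbit, and the stabilizers act on it by a character of order $e$, then $L/G\cong L^{\otimes e}/G$, and this is an affine line by descent. So $E/G$ is birational to $(\PP(E)/G)\times\A^1$. For $c=1$, $\PP(E)/G$ is a point. For $c=2$, it is a curve of genus zero over a field of transcendence degree at most $1$ over $\C$, so it is rational by Tsen's theorem. For $c=3$, it is a unirational complex surface, so it is rational by Castelnuovo's theorem. Theorem~\ref{thm-local} gives the first assertion.

For the second, let $Z$ be a product of two non-isogenous elliptic curves. Let $Q=(\Z/2)^2$ act on $Z$, with the $i$th generator translating the $i$th factor by a point of order $2$, and set $B=Z/Q$. Let $a_1,a_2\in H^1(Q,\Z/2)$ be the dual basis. The central extension $G$ of $Q$ with class $a_1\cup a_2$ is dihedral of order $8$. Let $V$ be its faithful two-dimensional representation, and set
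\[X=Z\times\PP(V\oplus\C)\times\PP^{n-4}.\]
By Lemma~\ref{known}(4), $[X/G]\equiv\{B\}$, whereas $[Y]\equiv\{(Z\times V)/G\}$. If these were equal, then by Lemma~\ref{mrc} the generic fiber of $Z\to B$ would lift to a $G$-torsor. The image of $a_1\cup a_2$ in $H^2(B,\Z/2)$ would then vanish at the generic point. But this image is a nonzero element of the K\"unneth summand $H^1\otimes H^1$. Divisor classes lie in the sum of the other two summands, since the factors of $B$ are not isogenous. By the Kummer sequence, $a_1\cup a_2$ is nonzero in $\on{Br}(B)\subset\on{Br}(\C(B))$, a contradiction.
\end{proof}

\section{A Test Variety}

A global equality of classes could in principle hold through cancellation among bad fibers. We now show that this does not happen for a power of an abelian surface. As in \cite{LLsr}, regular differential forms serve to separate stable birational classes.

\begin{proposition}\label{test}
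Let $D$ be an abelian surface over $k$, and let $G$ act on $X=D^{|G|}$ by the regular permutation action. If $[X/G]\equiv\{X/G\}$, then every surjection $N\to Q$, with $N$ a section of $G$, is stably rational.
\end{proposition}

\begin{proof}
For a subgroup $H\subset G$, write $N_H=N_G(H)$. By Remark~\ref{induced} and Lemma~\ref{tower}, it suffices to show that $N_H\to N_H/H$ is stably rational for every $H$. We use induction on $h=|H|$, so we assume that all $G$-orbits with stabilizers of order less than $h$ have stably rational gerbes.

Set $d=2|G|/h$. The existence of a nonzero regular $d$-form is a stable birational invariant of smooth projective varieties. Let $\pi_d$ be the additive endomorphism of $K_0(\Var_k)/(\LL)$ which fixes the basis elements having such a form and kills the others.

\begin{claim}\label{small}
If $N$ is a finite group and $Z$ is an $N$-scheme over $k$ of dimension less than $d$, then $\pi_d\theta_N(Z)=0$ and $\pi_d[Z/N]=0$.
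\end{claim}

The second equality is the first one for the trivial group acting on $Z/N$. For the first, equivariant compactification and resolution, together with induction on the dimension, reduce us to the situation of Proposition~\ref{theta}(4). There $(Z\times V)/N$ is dominated by $Z\times\PP(V\oplus k)$, which has no nonzero regular $d$-form. This proves the claim.

For every subgroup $H'$, we have $X^{H'}\cong D^{[G:H']}$. So the locus where the stabilizer has order greater than $h$ has dimension less than $d$. If $|H|=h$, then $X^H$ is an abelian variety of dimension $d$ on which $N_H/H$ acts faithfully by permuting the factors. The locus $X_H$ with stabilizer exactly $H$ is dense and open in $X^H$. Put
\[B_H=X^H/N_H,\qquad M_H=(X^H\times V)/N_H.\]
A nonzero translation-invariant $d$-form on $X^H$ is $N_H$-invariant, because the factors have even dimension. It descends to a rational form of top degree on a smooth projective model of $B_H$. This form is regular, since a pole of a top-degree form would persist under a generically finite pullback. Thus $B_H$ is not geometrically uniruled, and $\pi_d$ fixes $\{B_H\}$. It also fixes $\{M_H\}$, since $M_H$ dominates $B_H$.

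By hypothesis and Proposition~\ref{theta}(4), $\theta_G(X)-[X/G]\equiv0$. We decompose $X$ according to the order of the stabilizer and apply $\pi_d$. The locus of order less than $h$ contributes $0$, by the inductive hypothesis and Proposition~\ref{theta}(5). The locus of order greater than $h$ contributes $0$ by Claim~\ref{small}. The rest is the disjoint union of the $G\times^{N_H}X_H$, where $H$ runs over the subgroups of order $h$ up to conjugacy. By Claim~\ref{small} we may replace $X_H$ by $X^H$, and we obtain
\[\sum_H\bigl(\{M_H\}-\{B_H\}\bigr)=0.\]
All the terms are basis elements, so each $M_H$ is stably birational to some $B_{H'}$. By Lemma~\ref{mrc}, the gerbe of the generic fiber of $X^H\to B_H$ is stably rational. The origin of $X^H$ is a fixed $k$-point, so Lemma~\ref{specialize} shows that $N_H\to N_H/H$ is stably rational.
\end{proof}

\section{The Classification}

It remains to translate the conclusion of Proposition~\ref{test} into group theory. We treat abelian minimal normal subgroups in Section~\ref{sub-abelian} and nonabelian ones in Section~\ref{sub-simple}, and prove Theorem~\ref{thm-main} in Section~\ref{sub-proof}.

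\subsection{Permutation Presentations}\label{sub-abelian}

The first two lemmas are forms of the classical results of Swan \cite{Swan}, Voskresenski\u{\i}, Endo--Miyata \cite{EM}, and Lenstra \cite{Lenstra} on Noether's problem for abelian groups. We use the following two facts about a torus which is split by a Galois extension with group $\Gamma$ and has character lattice $R$.
\begin{itemize}
\item It is stably rational if and only if there is an exact sequence $0\to R\to P'\to P''\to0$ with $P',P''$ permutation $\Gamma$-lattices \cite[Theorem 1.7]{Lenstra}.
\item If $\Gamma$ is cyclic of order $d$ and $R$ is projective, it is stably rational if and only if the $\Z[\zeta_e]$-module $\Phi_e(R)\coloneqq(R\otimes_{\Z\Gamma}\Z[\zeta_e])/\text{torsion}$ is free for all $e\mid d$ \cite[Theorem 2.6]{Lenstra}.
\end{itemize}

\begin{lemma}\label{tori}
Let $M$ be a finite $\Gamma$-module, $\rho\colon\Gal(\overline K/K)\to\Gamma$ a continuous homomorphism, and $\cA$ the finite $K$-group of multiplicative type with character module $M$.
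\begin{enumerate}
\item If $M$ has a permutation presentation, then $B\cA$ is stably rational.
\item The converse holds if $\rho$ is surjective and $|M|$ is prime to $|\Gamma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an exact sequence $0\to R\to P_0\to M\to0$ with $P_0$ a permutation lattice. The torus dual to $P_0$ is the unit group of an \'etale algebra, so it is open in a faithful representation of $\cA$. Its quotient by $\cA$ is the torus dual to $R$, which therefore has the stable birational class of $B\cA$. This torus is rational if $R$ is a permutation lattice, proving (1).

For (2), take $P_0$ free. Then $R$ is projective, since it agrees with $P_0$ at every prime dividing $|\Gamma|$. Stable rationality gives a sequence $0\to R\to P'\to P''\to0$ as above. It splits, because the dual of $R$ is also projective. So $0\to R\oplus P''\to P_0\oplus P''\to M\to0$ is a permutation presentation.
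\end{proof}

\begin{lemma}\label{cyclic}
Let $\Gamma$ be cyclic of order $d$ prime to $p$, and let $M$ be a faithful simple $\F_p\Gamma$-module, so that $M\cong\Z[\zeta_d]/\fp$ for a prime $\fp$ above $p$. Then $M$ has a permutation presentation if and only if $\fp$ is principal.
\end{lemma}

\begin{proof}
The functor $\Phi_d$ sends $\Z\Gamma$ to $\Z[\zeta_d]$ and kills $\Z[\Gamma/\Gamma']$ for $\Gamma'\ne1$. So a permutation presentation yields a map $\Phi_d(P_1)\to\Phi_d(P_0)$ of free modules. This map is an isomorphism away from $p$. At $p$ it is injective with cokernel $M$, because $\Z_{(p)}[\zeta_d]$ is a direct factor of $\Z_{(p)}\Gamma$. Hence its determinant generates $\fp$.

Conversely, let $R=\ker(\Z\Gamma\to M)$, a projective module. The same localization shows that $\Phi_d(R)=\fp$ and that $\Phi_e(R)=\Z[\zeta_e]$ for the proper divisors $e$ of $d$. If $\fp$ is principal, then for any Galois extension with group $\Gamma$ the torus dual to $R$ is stably rational. Now apply Lemma~\ref{tori}(2).
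\end{proof}

Condition (G1) clearly passes to sections. For (G2) we need the following.

\begin{lemma}\label{inherit}
Suppose that $G$ satisfies \textup{(G1)} and \textup{(G2)}. Let $N$ be a section of $G$, and $A$ an abelian minimal normal subgroup of $N$, of exponent $p$. Then $\widehat A$ has a permutation presentation over $N/C_N(A)\times\Gal(k(\zeta_p)/k)$.
\end{lemma}

\begin{proof}
Write $N=\widetilde N/H_1$ and $A=H_2/H_1$, with $\widetilde N\subset G$. Let $P$ be a Sylow $p$-subgroup of $H_2$, and let $N'$ be its normalizer in $\widetilde N$. We have $H_2=H_1P$, and $\widetilde N=H_2N'$ by the Frattini argument. So $N'$ surjects onto $N$, and $A$ is a simple quotient of the $N'$-module $P$.

Multiplication by $p^i$ embeds $P[p^{i+1}]/P[p^i]$ in $P[p]$, so $A$ is a composition factor of $P[p]$. By (G1), $N'$ acts on $P$ through a group of order prime to $p$, so $P[p]$ is semisimple. Thus $A$ is isomorphic to an $N'$-submodule $A'\subset P[p]$. This identifies $N/C_N(A)$ with a subgroup of $N_G(A')/C_G(A')$, and we restrict the presentation of $\widehat{A'}$ given by (G2).
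\end{proof}

\begin{proposition}\label{abelian-step}
In the situation of Lemma~\ref{inherit}, $N\to N/A$ is stably rational.
\end{proposition}

\begin{proof}
Let $T$ be an $N/A$-torsor over $K$, and let $\cA$ be the twist of $A$ by $T$. The gerbe $\cG(T,N)$ is banded by $\cA$, and its class $\alpha\in H^2(K,\cA)$ is killed by $p$.

Let $P$ be a Sylow $p$-subgroup of $N$, of exponent $e$. The \'etale $K$-scheme $T/P$ has degree prime to $p$, so it has a point over an extension $K'$ of degree prime to $p$. We may assume that $\zeta_p\in K'$, and then $\zeta_e\in K'$ by (G1). Over $K'$, the torsor $T$ is induced from a $P/A$-torsor. Kummer theory identifies $H^1(K',P)\to H^1(K',P/A)$ with the surjection
\[(K'^\times/K'^{\times e})\otimes P\to(K'^\times/K'^{\times e})\otimes P/A.\]
So $T_{K'}$ lifts to an $N$-torsor, and $\alpha=0$ by restriction and corestriction. Therefore $\cG(T,N)\cong B\cA$, which is stably rational by Lemmas~\ref{inherit} and~\ref{tori}(1).
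\end{proof}

\subsection{Simple Groups}\label{sub-simple}

The next proof follows the method of Plans \cite{Plans}. It uses the theorem of Amoroso and Dvornicich \cite{AD}: a nonzero element of a cyclotomic field which is not a root of unity has absolute logarithmic Weil height at least $(\log5)/12$. The congruence at the end of the proof is a variant of their argument.

\begin{lemma}\label{height}
Let $q>5$ be a prime power which is even or congruent to $\pm3$ modulo $8$, and let $m$ be the odd part of $q-1$. If $\Z[\zeta_m]$ has a principal prime ideal $\fp=(\pi)$ of norm $q$, then $q$ appears in \eqref{list}.
\end{lemma}

\begin{proof}
We have $q\in\{m+1,2m+1,4m+1\}$ and $m\geq3$. If $\fp=\overline\fp$, then complex conjugation induces an automorphism of order $2$ of $\F_q$, so $q$ is a square and $m\mid\sqrt q+1$. This is impossible: odd squares are $1$ modulo $8$, and for even $q$ it forces $q=4$. So $\fp\ne\overline\fp$. All conjugates of $\pi/\overline\pi$ have absolute value $1$, so its height is $(\log q)/\phi(m)$, where $\phi$ is Euler's function. Hence
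\begin{equation}\label{AD}
\phi(m)\le\frac{12\log q}{\log5}<7.46\log q.
\end{equation}
Checking on prime powers shows that $\phi(m)\ge0.87\,m^{3/4}$ for odd $m$. With $q\le4m+1$, this gives $m<250$ and then $\phi(m)\le51$. So $m\le75$ or $m=105$, and the latter violates \eqref{AD}. Among the admissible $q$ with $m\le75$, inequality \eqref{AD} excludes
\[32,\ 64,\ 83,\ 107,\ 131,\ 139,\ 173,\ 197,\ 269,\ 277,\ 293.\]
The remaining ones outside \eqref{list} are $(q,m)=(59,29),(125,31),(149,37),(229,57)$.

In these four cases $7\nmid m$. Let $\sigma$ be the automorphism $\zeta_m\mapsto\zeta_m^7$, and set $\gamma=\pi^7\sigma(\overline\pi)$ and $\beta=\gamma-\overline\gamma$. Then $\beta\neq0$, because $v_\fp(\gamma)\ge7$ and $v_\fp(\overline\gamma)\le1$. Both $\gamma$ and $\overline\gamma$ are congruent to $\sigma(\pi\overline\pi)$ modulo $7$, so $7\mid\beta$. If $m$ is prime, then also $(1-\zeta_m)\mid\beta$. Each conjugate of $\beta$ has absolute value at most twice that of the corresponding conjugate of $\gamma$, and $\gamma$ has norm $q^8$. Taking norms gives
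\[\phi(m)\log(7/2)+\log c\le8\log q,\]
where $c=m$ if $m$ is prime and $c=1$ otherwise. In the four cases the left side exceeds $38,41,48,45$ respectively, while the right side is less than $33,39,41,44$. This excludes them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
A nonabelian simple group all of whose Sylow subgroups are abelian is $J_1$ or $\PSL_2(q)$, with $q\ge4$ even or congruent to $\pm3$ modulo $8$ \cite{Walter,Broshi}. Recall that $\PSL_2(4)\cong\PSL_2(5)$, and suppose that such a group $\PSL_2(q)$ with $q>5$ is a section of $G$. Its Borel subgroup is $\F_q\rtimes\Gamma$, where $\Gamma$ is the group of squares in $\F_q^\times$. This group is cyclic of order $m$ or $2m$, with $m$ as in Lemma~\ref{height}. It acts faithfully on $\F_q$, and irreducibly because every element of $\F_q$ is a sum of two squares. By Lemmas~\ref{inherit} and~\ref{cyclic}, $\Z[\zeta_m]$ has a principal prime of norm $q$. So $q$ appears in \eqref{list}.

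For the converse, take $k=\C$. Only (G2) needs proof, so let $A\ne1$ be an elementary abelian $\ell$-subgroup. If $\Gamma_A$ is cyclic, then by Maschke's theorem and Lemma~\ref{cyclic} it suffices that the primes above $\ell$ in $\Z[\zeta_e]$ be principal for all $e$ dividing $|\Gamma_A|$. We use the class numbers in \cite[Chapter 11 and Tables]{Wash}.

In $\PSL_2(q)$, we have $|\Gamma_A|\le3$ if $\ell\nmid q$. If $\ell\mid q$, then the normalizer of $A$ lies in a Borel subgroup, so $\Gamma_A$ is cyclic of order dividing $2m$. For $q\neq157$,
\[m\in\{1,3,5,7,9,13,15,21,25,27,33,45\},\]
and all the relevant rings have class number $1$. For $q=157$, the only exception is $\Z[\zeta_{39}]$, of class number $2$. The field $\Q(\sqrt{-39})$ has class number $4$, and its genus field has degree $2$ over it. By class field theory, the norm map from the class group of $\Q(\zeta_{39})$ to that of $\Q(\sqrt{-39})$ has image of order $2$, so it is injective. As $157=1+39\cdot2^2$, the primes above $157$ are principal.

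The group $J_1$ has order $2^3\cdot3\cdot5\cdot7\cdot11\cdot19$. So either $\Gamma_A$ is cyclic of order at most $18$, and the class numbers are $1$, or $A=\F_2^3$ and $\Gamma_A=\Z/7\rtimes\Z/3$. Let the latter group act on $\Z[t]/(t^7-1)$ through multiplication by $t$ and the substitution $t\mapsto t^2$. Multiplication by $t+t^2+t^4$ is equivariant and has determinant $24$. It gives a permutation presentation of $M\oplus\Z/3$, where $M=\F_2[t]/(t^3+t+1)$ and the action on $\Z/3$ is trivial. Since $B\mu_3$ is stably rational, the two parts of Lemma~\ref{tori} give a permutation presentation of $M$. All subgroups of order $21$ in $\on{GL}_3(\F_2)$ are conjugate, so $\widehat A$ has one too.
\end{proof}

\begin{proposition}\label{nonabelian-step}
Suppose that $G$ satisfies \textup{(G1)--(G3)}. If $N$ is a section of $G$ and $H$ is a nonabelian minimal normal subgroup of $N$, then $N\to N/H$ is stably rational.
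\end{proposition}

\begin{proof}
Write $H=H_1\times\dots\times H_n$, where $N$ permutes the simple factors $H_i$ transitively. The group $S=H_1$ is one of those in Theorem~\ref{thm-simple}. We claim that its normalizer in $N$ induces only inner automorphisms of $S$.

Otherwise, some subgroup of $\on{Aut}(S)$ containing $S$ with prime index has abelian Sylow subgroups. As $\on{Out}(J_1)=1$, this subgroup is $\on{PGL}_2(q)$ with $q$ odd, or the extension of $S$ by a field automorphism of order $3$, $2$, $3$ for $q=8,16,27$ respectively. The group $\on{PGL}_2(q)$ contains a dihedral group of order $8$. For $q=16,27$, the field automorphism and the unipotent subgroup $\F_q$ generate a nonabelian group of prime power order. For $q=8$, the extension contains the nonabelian $3$-group $(\F_{64}^\times/\F_8^\times)\rtimes\Gal(\F_{64}/\F_4)$. This proves the claim.

Identify $H_i$ with $S$ through conjugation by some $g_i\in N$. If $gH_ig^{-1}=H_j$, then $g_j^{-1}gg_i$ normalizes $S$. By the claim, conjugation on $H$ therefore defines a homomorphism from $N$ to the wreath product $S^n\rtimes S_n$, which maps $H$ isomorphically onto $S^n$. The preimage of $S_n$ is a complement to $H$ which acts by permuting the factors. We conclude by (G3) and Lemma~\ref{wreath}.
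\end{proof}

\subsection{Proof of the Classification}\label{sub-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (c). Every surjection $N\to Q$ with $N\subset G$ is a composition of quotients by minimal normal subgroups. It is therefore stably rational, by Propositions~\ref{abelian-step} and~\ref{nonabelian-step} and Lemma~\ref{tower}. Remark~\ref{induced} and Theorem~\ref{thm-local} give (b), and (b) implies (a) by Lemma~\ref{known}.

Now assume (a) for $X=D^{|G|}$ only. By Proposition~\ref{test}, every surjection from a section of $G$ is stably rational. The surjections $S\to1$ give (G3).

To prove (G1), let $P$ be a Sylow $p$-subgroup and set $k'=k(\zeta_p)$. We must show that the homomorphisms $P\to k'^\times$ have trivial common kernel. If not, this kernel contains a central subgroup $H$ of $P$ of order $p$, and an injective character $\chi\colon H\to k'^\times$ does not extend to $P$. Set $Q=P/H$, and let $c\in H^2(Q,H)$ be the class of the extension. Then $\chi_*c\ne0$ in $H^2(Q,k'^\times)$. Let $W$ be a faithful representation of $Q$, and set $L=k'(W)$ and $K=L^Q$. The group $L^\times/k'^\times$ is the permutation module on the prime divisors of $W_{k'}$, so $H^1(Q,L^\times/k'^\times)=0$. Hence
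\[H^2(Q,k'^\times)\hookrightarrow H^2(Q,L^\times)\hookrightarrow\on{Br}(K).\]
It follows that $c$ has nonzero image in $H^2(K,H)$, so the torsor $\Spec L$ does not lift to $P$. This contradicts the stable rationality of $P\to Q$.

To prove (G2), set $N=N_G(A)$ and $Q=N/A$. Let $W$ be a faithful representation of $Q$, and consider the torsor $T=\Spec k(W)$ over $K=k(W)^Q$. The gerbe $\cG(T,N)$ is stably rational, hence neutral, hence isomorphic to $B\cA$, where $\cA$ is the twist of $A$ by $T$. The absolute Galois group of $K$ acts on the character module $\widehat A$ through a homomorphism to $\Gamma_A$. This homomorphism is surjective because $k$ is algebraically closed in $k(W)$. By (G1), $|\Gamma_A|$ is prime to $p$. Lemma~\ref{tori}(2) now gives the required presentation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-examples}]
(1) Here $\Gamma_A$ is cyclic of order $d$, and $\widehat A$ is a direct sum of copies of the faithful simple module $\mu_p$. The criterion follows from Lemma~\ref{cyclic}. By \cite[Theorem 1.1 and its proof]{Plans}, the primes above $p$ in $\Z[\zeta_{p-1}]$ are principal exactly when $p\le43$ or $p\in\{61,67,71\}$.

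(3) Necessity follows by restricting a presentation to a cyclic subgroup and applying Lemma~\ref{cyclic}. Conversely, let $A$ be an elementary abelian $p$-subgroup and set $N=N_G(A)$. As $|\Gamma_A|$ is prime to $p$, we have $A=[A,N]\times C_A(N)$. The abelian group $[N,N]$ contains $[A,N]$, so it centralizes $A$. Thus $\Gamma_A$ is abelian and acts on each simple summand of $A$ through a cyclic quotient. Lemma~\ref{cyclic} gives (G2).

(2) Nonabelian nilpotent groups, $S_n$ for $n\ge4$, and $A_n$ for $n\ge6$ all violate (G1). Abelian groups, $S_3$, and $A_4$ are good by (3). Finally, $A_5$ satisfies (G1) and (G2) by Theorem~\ref{thm-simple}. It satisfies (G3) because the quotient of a faithful three-dimensional representation is birational to $(\PP^2/A_5)\times\A^1$, which is rational by Castelnuovo's theorem.
\end{proof}

\end{document}
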